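\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\II}{\mathrm{II}}
\newcommand{\T}{{\mathsf T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
}

\begin{document}

\noindent
{\LARGE\bf Complete classification of wide submodels\\ of Navier--Stokes equations and Burgers system\par}

\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{120mm}{\small
We classify the differential constraints that are compatible with the incompressible Navier--Stokes equations
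or with the Burgers system in $n\geqslant2$ space dimensions
and leave an arbitrary function of $n$ variables in the general solution.
The constraints may be nonlinear, of any order, and may depend analytically on the independent variables.
For the Navier--Stokes equations, the only flows singled out in this way are potential flows if $n\geqslant3$
and flows of constant vorticity if $n=2$.
For the Burgers system, there are two explicit families of first-order constraints.
As a consequence, we list all reductions of the two-dimensional Burgers system to single (1+2)-dimensional equations.
The proofs rest on the fact that the high-frequency modes of a submodel are closed under resonant interaction.
\par\vspace{5mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Most known exact solutions of the incompressible Navier--Stokes equations
\begin{gather}\label{eq:NS}
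u_t+(u\cdot\nabla)u-\Delta u+\nabla p=0,\quad \nabla\cdot u=0
\end{gather}
and of their pressureless analogue, the Burgers system
\begin{gather}\label{eq:Burgers}
u_t+(u\cdot\nabla)u-\Delta u=0,
\end{gather}
were obtained by attaching further differential equations to these systems.
Here $u=(u^1,\dots,u^n)$ depends on~$t$ and $x=(x_1,\dots,x_n)$, and $n\geqslant2$.
The attached equations are called differential constraints, and a compatible joint system is called a submodel.

The classical constraint is the absence of vorticity.
It reduces the system~\eqref{eq:NS} to the Laplace equation,
and the system~\eqref{eq:Burgers} to the heat equation via the Hopf--Cole transformation~\cite{cole,hopf}.
In both cases the general solution still involves an arbitrary function of $n$ variables, as does that of the original system.
We call submodels with this property \emph{wide}.
They are the reductions that lower the number of unknowns without lowering the number of independent variables.
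For comparison, stationary, planar or axisymmetric flows in three dimensions are parameterized by functions of only two variables.

The method of differential constraints~\cite{ssy} contains the other reduction methods as special cases~\cite{or},
and the description of submodels is a central task of group analysis~\cite{ovs2}.
However, nothing bounds the order or the form of a constraint in advance.
The existing classifications for the Navier--Stokes equations therefore concern prescribed classes,
such as Lie reductions~\cite{fp}, partially invariant solutions~\cite{ovs1,pukh} or direct reductions~\cite{lcb}.
For the two-dimensional Burgers system with velocity $(u,v)$,
Kontogiorgis, Popovych and Sophocleous~\cite{kps} studied the wide submodels $u_y=v_x$, $u_x=v_y$ and $v_x=0$.
They posed the problem of finding further reductions of this system to single (1+2)-dimensional equations.
Results covering constraints of all orders come from differential algebra.
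They are known, e.g., for generic ordinary differential equations~\cite{df}
and for the scalar inviscid Burgers equation~\cite{kow}.
We know of no such result for the systems~\eqref{eq:NS} and~\eqref{eq:Burgers}.

In the present paper, we find all wide submodels of both systems in every dimension $n\geqslant2$.
The main result is that \emph{potential flows are the only flows singled out by a wide submodel of the Navier--Stokes equations},
with the addition of a rigid rotation if $n=2$.
Thus, for $n=3$ no local constraint on rotational flows can be preserved by the evolution
while leaving a function of three variables free.
The Burgers system has more wide submodels, and their list solves the problem posed in~\cite{kps}.

Submodels are defined in Section~\ref{sec:Submodels} in a way that covers both analytic and algebraic constraints.
In Section~\ref{sec:Symbols} we attach a space of polarizations to each submodel
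and prove that it is closed under resonant interaction.
Resonances were used as obstructions to additional conservation laws by Zakharov and Schulman~\cite{zs},
and divisibility of symbols underlies the classification of symmetries in~\cite{sw}.
We adapt these ideas to constraints and to variable backgrounds.
The wide submodels of the Burgers system are classified in Section~\ref{sec:Burgers},
and the case $n=2$ is made explicit in Section~\ref{sec:Burgers2D}.
Section~\ref{sec:NS} treats the Navier--Stokes equations.
There we also regard the harmonic part of the pressure as a control and take commutators,
in the spirit of geometric control theory~\cite{as}.
The scope of the results is discussed in Section~\ref{sec:Conclusion}.

\section{Submodels and their functional arbitrariness}\label{sec:Submodels}

Let $w=(u,p)$ for the system~\eqref{eq:NS} and $w=u$ for the system~\eqref{eq:Burgers}.
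The symbol $w_\alpha$ runs through the components of~$w$ and all their derivatives.
We describe a submodel by its field of differential functions and their variations.

\begin{definition}\label{def:Submodel}
A \emph{submodel} is a triple $(L,\Omega,d)$ with the following properties.
\begin{enumerate}\itemsep=0ex
\item
$L\supset\mathbb R(t,x)$ is a formally real field (i.e., $-1$ is not a sum of squares)
with commuting derivations $D_t,D_1,\dots,D_n$ extending the partial derivatives,
and a solution~$w$ of the system with components in~$L$ is fixed.
\item
$\Omega$ is a vector space over~$L$ on which $D_t,D_1,\dots,D_n$ act as commuting operators obeying the Leibniz rule.
The map $d\colon L\to\Omega$ is a derivation that vanishes on $\mathbb R(t,x)$ and commutes with these operators.
The elements $dw_\alpha$ span~$\Omega$.
\item
If $\sum f_i\,dg_i=0$, then $\sum df_i\wedge dg_i=0$.
\end{enumerate}
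\end{definition}

There are two standard sources of such triples.

\medskip\noindent
\emph{Analytic constraints.}
Consider a formally integrable real analytic system that includes the given equations.
Near a regular point, it is a tower of connected analytic submanifolds of the jet spaces.
Take for~$L$ the union of their fields of meromorphic functions, with total derivatives,
and for~$d$ the vertical differential.

\medskip\noindent
\emph{Algebraic constraints.}
Let $\mathbb K\supset\mathbb R(t,x)$ be a differential field,
and let $\mathfrak p\subset\mathbb K\{w\}$ be a real prime differential ideal containing the given equations.
Take for~$L$ the field of fractions of $\mathbb K\{w\}/\mathfrak p$,
and for~$\Omega$ the module of K\"ahler differentials of~$L$ over~$\mathbb K$~\cite{john,kolc}.

\medskip
Denote by $h(s)$ the dimension of the span of the $dw_\alpha$ of order at most~$s$.
This is the number of Taylor coefficients of order at most~$s$ that can be chosen freely.
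An arbitrary function of $k$ variables contributes about $s^k/k!$ to it.
We call a submodel \emph{wide} if $h(s)$ is not $O(s^{n-1})$.

We call a submodel \emph{proper} if the $dw_\alpha$ satisfy a linear relation
that is not a differential consequence of the linearized system.
Both systems can be solved for their highest $x_n$-derivatives.
Hence properness means that the remaining (parametric) derivatives are no longer independent,
i.e., that some constraint has really been imposed.

We write $\nabla=(D_1,\dots,D_n)$ and $f_t=D_tf$.
An element $f\in L$ is \emph{$x$-constant} if $\nabla f=0$, and \emph{constant} if also $f_t=0$.
A constant may be a parameter that varies from one solution of the submodel to another.
A subspace of~$L^m$ that is invariant under $D_t$ and~$\nabla$ has a constant basis,
as its reduced echelon form shows.

\section{Symbols and resonances}\label{sec:Symbols}

\subsection{Rank and polarizations}

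Consider the rings of differential operators $\cD=L[D_1,\dots,D_n]$ and $\cA=\cD[D_t]$.
We count $D_t$ as an operator of order two.
The symbol $\sigma(G)$ of an operator~$G$ is its highest-order part with $(D_t,\nabla)$ replaced by $(\tau,\xi)$.
Both rings are Noetherian domains.
By Ore's theorem~\cite[Chapter~2]{mr}, any two nonzero elements of either ring have a nonzero common left multiple,
and there are skew fields of fractions $Q(\cD)$ and $Q(\cA)$.
Order and symbol extend to fractions by
$\ord G^{-1}H=\ord H-\ord G$ and $\sigma(G^{-1}H)=\sigma(H)/\sigma(G)$.
For an object of order at most~$k$, we denote by $\sigma_k$ its symbol if the order is~$k$, and zero otherwise.
The dot product and $|\xi|^2=\xi\cdot\xi$ are always bilinear.

Put $M=(D_ju^i)$ and $\cL=D_t+u\cdot\nabla-\Delta$.
Applying~$d$ to~\eqref{eq:NS} gives the linearized system
\begin{gather}\label{eq:Lin}
\cL\,du+M\,du+\nabla dp=0,\quad \nabla\cdot du=0,
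\end{gather}
which implies $\Delta\,dp=-2\tr(M\,dM)$.
For the system~\eqref{eq:Burgers}, the pressure and the second equation are absent.
We write the linearized system as $\ell\,dw=0$ with a square matrix~$\ell$ over~$\cA$.
Let $\cN$ be the left $\cA$-module of all rows~$C$ of operators with $C\,dw=0$.
The submodel is proper if and only if $\cN$ is not generated by the rows of~$\ell$.

Consider the space $\cM=Q(\cD)\otimes_\cD\Omega$, on which $D_t$ acts by the Leibniz rule.
An element of~$\Omega$ vanishes in~$\cM$ if and only if a nonzero operator from~$\cD$ annihilates it.
In particular, $df=0$ in~$\cM$ for $x$-constant~$f$.
By~\eqref{eq:Lin}, the components of~$du$ span~$\cM$ over~$Q(\cD)$.
The dimension~$r$ of~$\cM$ is called the \emph{rank} of the submodel.
It counts the arbitrary functions of~$x$ in the initial velocity.
In the rest of this section $r\geqslant1$.

Choose a minimal set $\theta^1,\dots,\theta^r$ of components of~$du$
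through which all components are expressed with coefficients of nonpositive order.
This set is a basis of~$\cM$.
Indeed, dividing a nontrivial relation by its coefficient of highest order would contradict minimality.
For $m=\sum R_i\theta^i$, put $\ord m=\max\ord R_i$ and $\sigma_k(m)=(\sigma_k(R_1),\dots,\sigma_k(R_r))$.
Then
\[
P(\xi):=\sigma_0(du)
\]
is an $n\times r$ matrix over $L(\xi)$ that is homogeneous of degree zero and contains an $r\times r$ identity block.
Its column space $A(\xi)$ is the space of \emph{polarizations} of the submodel.
Note also that $\ord dp\leqslant-1$.
In expressions such as $\xi\cdot\nabla P$, the derivations act on the coefficients of rational functions.

\begin{lemma}\label{lem:Transport}
If $m\in\cM$ and $\ord m\leqslant k$, then $\ord\cL m\leqslant k+1$ and
\[
\sigma_{k+1}(\cL m)=-2\,\xi\cdot\nabla\sigma_k(m).
\]
In particular, $\sigma_{k+2}(D_tm)=|\xi|^2\sigma_k(m)$ and $\xi\cdot\nabla P=0$.
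\end{lemma}

\begin{proof}
For $R\in Q(\cD)$ with $\ord R\leqslant k$ we have
\[
\cL(R\theta^i)=R\,\cL\theta^i+\big(R_t+[u\cdot\nabla,R]-[\Delta,R]\big)\theta^i.
\]
Here $\ord\cL\theta^i\leqslant0$ by~\eqref{eq:Lin}.
The operators $R_t$ and $[u\cdot\nabla,R]$ have order at most~$k$,
and $\sigma_{k+1}([\Delta,R])=2\,\xi\cdot\nabla\sigma_k(R)$.
These three facts are clear for $R\in\cD$, and they extend to fractions by the Leibniz rule.
The last claim follows from $\ord\cL\,du\leqslant0$.
\end{proof}

\subsection{Interaction of two waves}

We need symbols in two sets of variables, $\xi$ and~$\eta$.
In $L(\xi)\otimes_L\cM$, order and symbol refer to the second factor, and the symbol is written in~$\eta$.
In $\cT=\cM\otimes_L\cM$, the orders of the factors are added and their symbols, written in~$\xi$ and~$\eta$ respectively, are multiplied.
Both notions are well defined, since each finite-dimensional $L$-subspace of~$\cM$
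has a basis whose symbols are linearly independent over~$L$.
The components of the resulting symbols are \emph{split}, meaning that their denominators have the form $f(\xi)g(\eta)$.

The \emph{resonance quadric} $\xi\cdot\eta=0$ is irreducible and projects onto both factors.
Hence split functions can be restricted to it.
We extend~$d$ to a map $L(\xi)\to L(\xi)\otimes_L\cM$ by $d\xi=0$.

\begin{lemma}\label{lem:Exact}
Let $g=\xi\cdot\nabla f$ with $f\in L(\xi)$, and let $\ord dg\leqslant k$.
Then $\sigma_k(dg)$ vanishes on the resonance quadric.
\end{lemma}

\begin{proof}
We have $dg=\xi\cdot\nabla df$.
If $df\ne0$, the symbol of~$dg$ is $(\xi\cdot\eta)\sigma(df)$, and $\sigma(df)$ is split.
\end{proof}

For $a\in A(\xi)$ and $b\in A(\eta)$, put
\[
\zeta=\xi+\eta,\quad F(a,b)=(a\cdot\eta)\,b+(b\cdot\xi)\,a.
\]
In the Navier--Stokes case, the order of a row $C=(C_u,C_p)$ is $k=\max(\ord C_u,\ord C_p+1)$,
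and its symbol is $(s_u,s_p)=(\sigma_k(C_u),\sigma_{k-1}(C_p))$.
The polynomial $|\xi|^2$ is irreducible over~$L$; for $n=2$ this holds because $L$ is formally real.

\begin{lemma}\label{lem:Resonance}
{\rm(i)} For the Burgers system, $F(a,b)\in A(\zeta)$ on the resonance quadric.
For the Navier--Stokes equations, the same holds for the orthogonal projection of $F(a,b)$ to~$\zeta^\perp$.

\smallskip\noindent
{\rm(ii)} For the Navier--Stokes equations and any $C\in\cN$,
the polynomial $s_u\cdot\xi-(\tau-|\xi|^2)s_p$ is divisible by~$|\xi|^2$.
\end{lemma}

\begin{proof}
Write a relation $C\in\cN$ as $\sum c_\alpha\,dw_\alpha=0$ with $c_\alpha\in L$, and put
\[
\II(C)=\sum dc_\alpha\otimes dw_\alpha\in\cT.
\]
This is an analogue of the second fundamental form.
The map $\II$ is $L$-linear, since $\II(fC)=f\,\II(C)+df\otimes\sum c_\alpha dw_\alpha=f\,\II(C)$.
It commutes with $D_t$ and~$\nabla$ by the Leibniz rule, and so it is $\cA$-linear.
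Its value on the continuity equation is zero.
Its value on the $i$th momentum equation is
\[
\sum_j\big(du^j\otimes D_jdu^i+D_jdu^i\otimes du^j\big).
\]
The components of the symbol $\sigma_1$ of this element are the $i$th components of the vectors $F(a,b)$,
where $a$ and~$b$ run through the columns of $P(\xi)$ and $P(\eta)$.
We fix one such pair of columns in the formulas below.

By Lemma~\ref{lem:Transport}, an operator $G\in\cA$ acts on symbols of elements of~$\cT$
as multiplication by $\sigma(G)(|\xi|^2+|\eta|^2,\zeta)$.
This polynomial is nonzero for $G\ne0$, because $|\xi|^2+|\eta|^2$ and the components of~$\zeta$ are algebraically independent.
Therefore $\cT$ embeds in $Q(\cA)\otimes_\cA\cT$.
Order and symbol extend to this space by subtracting the order and dividing by the symbol of the denominator.

The symbol matrix of~$\ell$ is nondegenerate, and hence $\ell$ is invertible over~$Q(\cA)$.
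Let $c=(c_u,c_p)$ be the solution of $\ell c=\II(\ell)$ with components in $Q(\cA)\otimes_\cA\cT$.
Each $C\in\cN$ has a nonzero left multiple that is an $\cA$-linear combination of the rows of~$\ell$.
Since $\II$ is $\cA$-linear, it follows that
\begin{gather}\label{eq:Cc}
Cc=\II(C)\in\cT\quad\mbox{for all}\quad C\in\cN.
\end{gather}

We next compute the symbol of~$c$.
The operator~$\cL$ acts on symbols as multiplication by $|\xi|^2+|\eta|^2-|\zeta|^2=-2\,\xi\cdot\eta$.
If $\max(\ord c_u,\ord c_p-1)$ exceeded~$-1$, the symbol of~$c$ would be a nonzero solution of the homogeneous symbol system,
which is impossible.
Thus $\ord c_u\leqslant-1$ and $\ord c_p\leqslant0$, and solving the symbol system gives
\[
\sigma_{-1}(c_u)=-\frac{F(a,b)-\pi\zeta}{2\,\xi\cdot\eta},\quad
\sigma_0(c_p)=\pi.
\]
For the Burgers system $\pi=0$.
For the Navier--Stokes equations $a\cdot\xi=b\cdot\eta=0$, and so
\[
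\pi=\frac{\zeta\cdot F(a,b)}{|\zeta|^2}=\frac{2(a\cdot\eta)(b\cdot\xi)}{|\zeta|^2}.
\]
By~\eqref{eq:Cc}, for any $C\in\cN$ of order~$k$ the function
\begin{gather}\label{eq:Split}
\sigma_{k-1}(Cc)=-\frac{s_u\cdot(F(a,b)-\pi\zeta)}{2\,\xi\cdot\eta}+s_p\pi
\end{gather}
is split. Here $s_u$ and~$s_p$ are evaluated at $(|\xi|^2+|\eta|^2,\zeta)$.

Consider the $n-r$ relations expressing the nonbasic components of~$du$ through the~$\theta^i$.
After left multiplication by suitable nonzero operators, they become elements of~$\cN$ that involve neither $D_t$ nor~$dp$.
Their symbols span the annihilator of~$A(\xi)$.
The function~\eqref{eq:Split} has no pole along $\xi\cdot\eta=0$, which proves~(i).

For the Navier--Stokes equations, the function~\eqref{eq:Split} also has no pole along $|\zeta|^2=0$.
The factors $a\cdot\eta$ and $b\cdot\xi$ are nonzero and linear in~$\eta$ and in~$\xi$, respectively.
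Hence the irreducible polynomial $|\zeta|^2$ divides neither of their numerators,
and it must divide $s_u\cdot\zeta+2(\xi\cdot\eta)s_p$.
This is the polynomial from~(ii) evaluated at $(|\xi|^2+|\eta|^2,\zeta)$.
On the hypersurface $|\zeta|^2=0$, the function $|\xi|^2+|\zeta-\xi|^2$ is a nonconstant polynomial in~$\xi$ for fixed~$\zeta$.
It can therefore be replaced by an independent variable~$\tau$, and (ii) follows.
\end{proof}

Assertion~(i) involves no derivations.
When using it, we embed in~$\mathbb C$ the finitely generated field containing the coefficients of~$P$.
The assertion then holds at all points of the complex quadric where its terms are defined.

\section{Wide submodels of Burgers system}\label{sec:Burgers}

\begin{theorem}\label{thm:Burgers}
Every wide proper submodel of the Burgers system~\eqref{eq:Burgers} has rank~$r$ with $1\leqslant r\leqslant n-1$
and satisfies one of the following sets of first-order constraints.
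\begin{enumerate}\itemsep=0ex
\item
$r=1$, and $MB=BM^\T$ for a constant symmetric matrix~$B$ of rank at least two.
\item
There are a constant subspace~$V$ of dimension $q\geqslant r$
and constant vectors $\alpha^j,\beta^j\in V$, $j=1,\dots,q-r$, with linearly independent $\alpha^j-t\beta^j$,
such that the projection of~$u$ to~$V^\perp$ and the functions
\[
Z^j=\alpha^j\cdot u+\beta^j\cdot(x-tu)
\]
have zero derivatives along~$V$.
\end{enumerate}
Conversely, each of these sets of constraints defines a wide proper submodel.
\end{theorem}

\begin{proof}
The module~$\Omega$ is generated over~$\cD$ by the~$du^i$,
and a derivative of~$du$ of order~$s$ is expressed through space derivatives of order at most~$2s$.
If $r=0$, then each $du^i$ is annihilated by a nonzero element of~$\cD$, and so $h(s)=O(s^{n-1})$.
If $r=n$, then the $du^i$ are independent over~$\cD$, and the submodel is not proper.
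Thus $1\leqslant r\leqslant n-1$.

\medskip\noindent
\emph{Step 1. Either $P$ does not depend on~$\xi$, or $r=1$ and $A(\xi)=\langle B\xi\rangle$
with a symmetric matrix~$B$ over~$L$ of rank at least two.}

Suppose that $P$ depends on~$\xi$.
Let $(\xi,\eta)$ be a generic orthogonal pair.
It spans a generic plane~$\Pi$, on which $A$ is nonconstant.
If $A(\xi)\perp\eta$, then $A(\xi)=\langle\xi\rangle$, and we take the identity matrix for~$B$.
Otherwise choose $a\in A(\xi)$ and $b\in A(\eta)$ with $a\cdot\eta=b\cdot\xi=1$.
Lemma~\ref{lem:Resonance}(i) for the pair $(\lambda\xi,\mu\eta)$ gives
\begin{gather}\label{eq:Line}
\lambda a+\mu b\in A(\lambda\xi+\mu\eta).
\end{gather}

Let $r=1$, and let $A$ be spanned by a homogeneous polynomial vector with coprime components.
These components remain coprime on~$\Pi$, and so their degree is one by~\eqref{eq:Line}.
Thus $A(\xi)=\langle B\xi\rangle$, where the rank of~$B$ is at least two.
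The vectors $B\xi$ and~$B\eta$ are linearly independent, and
\[
(B\xi\cdot\eta)B\eta+(B\eta\cdot\xi)B\xi\ \parallel\ B\xi+B\eta.
\]
Hence the skew form $B-B^\T$ vanishes on a generic plane, i.e., $B$ is symmetric.

Let $r\geqslant2$, and let $U$ be the intersection of the spaces $A(\zeta)$
over those $\zeta\in\Pi$ for which $P(\zeta)$ is defined. Then $\dim U<r$.
For $a'\in A(\xi)\cap\eta^\perp$ we have $F(a',b)=a'$, and the lemma for the pairs $(\lambda\xi,\mu\eta)$ gives $a'\in U$.
The same argument applies to $A(\eta)\cap\xi^\perp$.
Comparing dimensions, we get
\[
A(\xi)\cap\eta^\perp=U=A(\eta)\cap\xi^\perp\subset\xi^\perp.
\]
If the functional~$\xi$ were nonzero on~$A(\xi)$, then every $\eta\in\xi^\perp$ would be proportional to it on~$A(\xi)$.
As $\xi$ and $\xi^\perp$ span the whole space, this would force $r=1$.
Therefore $A(\xi)\perp\xi$ identically.
This contradicts~\eqref{eq:Line}, since $(\lambda a+\mu b)\cdot(\lambda\xi+\mu\eta)=2\lambda\mu$.

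\medskip\noindent
\emph{Step 2. The case $A(\xi)=\langle B\xi\rangle$.}

Normalize one entry of~$B$ to be~$1$.
We have $P=B\xi/\rho$, where $\rho$ is a component of~$B\xi$.
The components of~$B\xi$ are coprime, and so the equation $\xi\cdot\nabla P=0$ gives
$(\xi\cdot\nabla B)\xi=(\nu\cdot\xi)B\xi$ for some $\nu\in L^n$.
The array $D_kB_{ij}-\nu_kB_{ij}$ is thus skew in $(k,j)$ and symmetric in $(i,j)$, and hence it vanishes.
The normalization implies $\nu=0$.
Therefore $B$ is $x$-constant, and $dB=dB_t=0$ in~$\cM$.

Put $S=MB-BM^\T$ and $E=B_t+S$.
Since $\cL M=-M^2$, we have
\[
\cL S=ME^\T-EM^\T.
\]
The equality $\sigma_1(dM)=B\xi\,\xi^\T/\rho$ shows that $\ord dS\leqslant0$.
We apply~$d$ to the equation for~$S$ and take the symbol~$\sigma_1$.
By Lemma~\ref{lem:Transport}, with $a\wedge b=ab^\T-ba^\T$,
\begin{gather}\label{eq:BE}
B\xi\wedge E\xi=\xi\cdot\nabla\big({-}2\rho\,\sigma_0(dS)\big).
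\end{gather}

Suppose that $dS\ne0$ in~$\cM$, and let the skew matrix $Y(\eta)\ne0$ be its symbol.
Lemma~\ref{lem:Exact} applied to~\eqref{eq:BE} gives $B\xi\wedge Y(\eta)\xi=0$ on the resonance quadric.
Contracting with~$\xi$, we obtain $(\xi\cdot B\xi)\,Y(\eta)\xi=0$.
Thus $Y(\eta)$ annihilates the hyperplane~$\eta^\perp$, which is impossible for a nonzero skew matrix.

Hence $dS=0$ in~$\cM$, and \eqref{eq:BE} becomes $B\xi\wedge E\xi=0$.
By coprimality, $E=cB$ with $c\in L$.
The skew part of this equality is $S=0$.
The symmetric part is $B_t=cB$, and $c=0$ by the normalization.
This is Case~1 of the theorem.

\medskip\noindent
\emph{Step 3. The case where $P$ does not depend on~$\xi$.}

Now $\nabla P=0$ by Lemma~\ref{lem:Transport}.
Choose an $x$-constant $(n-r)\times n$ matrix~$K$ of full rank with $KP=0$, and put $z=Ku$.
In~$\cM$ we have $dz=K\,du$, and so $\ord dz\leqslant-1$.
Applying~$d$ to the equation $\cL z=K_tu$, we get $\cL\,dz=(K_t-KM)\,du$.
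By Lemma~\ref{lem:Transport},
\[
g:=(K_t-KM)P=-2\,\xi\cdot\nabla\sigma_{-1}(dz).
\]
On the other hand, $dg=-\sum_j(D_jdz)P^j$, where $P^j$ is the $j$th row of~$P$.
If $dz\ne0$ in~$\cM$, then the symbol of~$dg$ is a nonzero function of~$\eta$ alone, contrary to Lemma~\ref{lem:Exact}.
Hence $dz=0$ in~$\cM$ and $g=0$.
In other words, $K_t-KM=\Lambda K$ for some matrix~$\Lambda$.

Put $P_k=D_t^kP$ and $R_k=P_k+kMP_{k-1}$, so that $R_0=P$.
If $KR_k=0$, then $K_tR_k=KMR_k$, and
\[
0=\cL(KR_k)=KMR_k+K\big(P_{k+1}+kMP_k-kM^2P_{k-1}\big)=KR_{k+1}.
\]
By induction, every row~$\gamma\in L^n$ with $\gamma P=0$ satisfies
\begin{gather}\label{eq:Chain}
\gamma P_k+k\gamma MP_{k-1}=0\quad\mbox{for all}\quad k\geqslant0.
\end{gather}

Let $V$ be the span of the columns of all~$P_k$.
Let $\mathcal E$ be the space of pairs of rows $(\alpha,\beta)$ such that $\alpha D_t^kP=\beta D_t^k(tP)$ for all $k\geqslant0$, i.e.,
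\begin{gather}\label{eq:E}
(\alpha-t\beta)P_k=k\beta P_{k-1}.
\end{gather}
Both spaces are invariant under $D_t$ and~$\nabla$, and hence they have constant bases.
If $\gamma P=0$, then the pair $\beta=-\gamma M$, $\alpha=\gamma+t\beta$ belongs to~$\mathcal E$ by~\eqref{eq:Chain}.
Thus $(\alpha,\beta)\mapsto\alpha-t\beta$ maps~$\mathcal E$ onto the annihilator of~$P$.
Orthogonal projection of both rows to~$V$ preserves~$\mathcal E$.
We can therefore choose constant pairs $(\alpha^j,\beta^j)\in\mathcal E$ with $\alpha^j,\beta^j\in V$
for which the $\alpha^j-t\beta^j$ form a basis of the annihilator of~$P$ in~$V$.

For any constant pair in~$\mathcal E$, put $\gamma=\alpha-t\beta$ and $Z=\gamma u+\beta x$.
The gradient of~$Z$ is $\gamma M+\beta$, and \eqref{eq:Chain} and~\eqref{eq:E} give
\[
(k+1)(\gamma M+\beta)P_k=(k+1)\gamma MP_k+\gamma P_{k+1}=0.
\]
Hence $Z$ has zero derivatives along~$V$.
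This applies to the pairs $(\alpha^j,\beta^j)$ and to the constant pairs $(\alpha,0)$ with $\alpha\perp V$.
This is Case~2 of the theorem.

\medskip\noindent
\emph{Step 4. The converse.}

In Case~1, let $V$ be the image of~$B$.
In both cases we write $x=(x',x'')$ and $u=(u',u'')$ according to the decomposition $V^\perp\oplus V$.
The constraints imply $u'=u'(t,x')$, and this function solves the Burgers system on~$V^\perp$.

The remaining constraints of Case~1 mean that locally $u''=B\nabla''\psi$.
The potential~$\psi$ is defined up to adding a function of $(t,x')$.
With a suitable choice of this function, the equations for~$u''$ take the form
\begin{gather}\label{eq:Potential}
\psi_t+u'\cdot\nabla'\psi+\tfrac12\nabla''\psi\cdot B\nabla''\psi-\Delta\psi=0.
\end{gather}

In Case~2, we replace $q-r$ components of~$u''$ by the functions $Z^j(t,x')$.
In view of the identity $\cL Z^j=(\alpha^j-t\beta^j)\cdot\cL u$, the equations for~$u''$ are equivalent to the linear equations
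\[
Z^j_t+u'\cdot\nabla'Z^j-\Delta'Z^j=0
\]
together with the equations for the other $r$ components.

In both cases the result is an unconstrained evolution system
in which $r$ unknowns depend on all of $t,x_1,\dots,x_n$.
It defines a wide submodel of rank $r<n$.
\end{proof}

\section{Reductions of two-dimensional Burgers system\\ to single (1+2)-dimensional PDEs}\label{sec:Burgers2D}

In this section $n=2$, the space variables are $(x,y)$ and the velocity is $(u,v)$.
The point symmetry group~$G$ of the system was described in~\cite[Section~2]{kps}.
Its transformations act on the two vectors $(u,v)$ and $(x-tu,y-tv)$ by a common orthogonal matrix,
by independent translations, and by linear recombination with a matrix from ${\rm SL}(2,\mathbb R)$.
All such actions occur.

\begin{corollary}\label{cor:2D}
Every solution from a wide proper submodel of the two-dimensional Burgers system
is $G$-equivalent to a solution given by one of the following reductions:
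\begin{gather*}
1.\ \ u=\psi_x,\quad v=\varepsilon\psi_y,\quad
\psi_t+\tfrac12\big(\psi_x^2+\varepsilon\psi_y^2\big)=\psi_{xx}+\psi_{yy},\quad 0<|\varepsilon|\leqslant1;\\
2.\ \ v=v(t,y),\quad v_t+vv_y=v_{yy},\quad u_t+uu_x+vu_y=u_{xx}+u_{yy};\\
3.\ \ v=tu-x,\quad u_t+uu_x+(tu-x)u_y=u_{xx}+u_{yy}.
\end{gather*}
\end{corollary}

\begin{proof}
In Case~1 of Theorem~\ref{thm:Burgers}, a rotation and a rescaling bring~$B$ to the form $\mathop{\rm diag}(1,\varepsilon)$.
In Case~2 with $q=1$, a rotation gives $v_x=0$.
If $q=2$, there is one function~$Z$. It depends on~$t$ only and satisfies $\cL Z=0$, and so it is a constant.
For linearly dependent $\alpha$ and~$\beta$, a rotation again gives $v_x=0$.
Otherwise the matrix with the rows $\alpha$ and~$\beta$ is invertible,
and $G$ acts transitively on such matrices up to a scalar factor.
We can thus assume that $Z=v+x-tu$, and a translation makes $Z=0$.
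\end{proof}

The constraints $u_y=v_x$, $u_x=v_y$ and $v_x=0$ from~\cite{kps} correspond to
reduction~1 with $\varepsilon=1$, reduction~1 with $\varepsilon=-1$ and reduction~2, respectively.
Reduction~1 with $|\varepsilon|<1$ and reduction~3 are not among them.
The equation for~$\psi$ is the noiseless anisotropic Kardar--Parisi--Zhang equation~\cite{wolf}.
Reduction~3 describes solutions that are partially invariant with respect to the algebra
$\langle\p_y,\,t\p_x+\p_u,\,t\p_y+\p_v-\p_x\rangle$.

\section{Wide submodels of Navier--Stokes equations}\label{sec:NS}

Denote the vorticity by $\omega=(\omega_{ij})$, where $\omega_{ij}=D_iu^j-D_ju^i$.
It satisfies the equation
\begin{gather}\label{eq:Vorticity}
D_t\omega+\Lie_u\omega=\Delta\omega,\quad
(\Lie_v\omega)_{ij}:=\sum_k\big(v^kD_k\omega_{ij}+\omega_{kj}D_iv^k+\omega_{ik}D_jv^k\big).
\end{gather}
Potential flows $u=\nabla\varphi$, $\Delta\varphi=0$, form a wide submodel,
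since the Cauchy data of~$\varphi$ are arbitrary functions of $(t,x_1,\dots,x_{n-1})$.
For $n=2$, the same holds for flows of constant vorticity.

\begin{theorem}\label{thm:NS}
Every wide proper submodel of the Navier--Stokes equations~\eqref{eq:NS} consists of potential flows if $n\geqslant3$,
and of flows of constant vorticity if $n=2$.
\end{theorem}

\begin{proof}
The first two steps show that a proper submodel has rank zero.
The last two steps treat wide submodels of rank zero.

\medskip\noindent
\emph{Step 1. If $r\geqslant1$, then $A(\xi)=\xi^\perp$.}

The continuity equation gives $A(\xi)\subset\xi^\perp$, which settles the case $n=2$.
For $n\geqslant3$, the variety of complex orthonormal pairs is irreducible.
Let $(\xi,\eta)$ be a generic point of it, and let $\Pi=\langle\xi,\eta\rangle$.
The pair $(\eta,\xi)$ and the normalized pairs $(\xi\pm\eta,\xi\mp\eta)$ are generic as well.
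The unit vectors orthogonal to~$\xi$ span~$\xi^\perp$, and so $A(\xi)$ is not orthogonal to~$\eta$.
Consequently, the space $U(\zeta)=A(\zeta)\cap\Pi^\perp$ has dimension $r-1$ for each of $\zeta=\xi,\,\eta,\,\xi\pm\eta$.
Choose
\[
a=\eta+a_\perp\in A(\xi),\quad b=\xi+b_\perp\in A(\eta),\quad a_\perp,b_\perp\in\Pi^\perp.
\]

We apply Lemma~\ref{lem:Resonance}(i) to the pairs $(\xi,\pm\eta)$.
For $a'\in U(\xi)$ we have $F(a',b)=a'$, and hence $U(\xi)=U(\xi\pm\eta)$.
Furthermore,
\[
F(a,b)=a\pm b=\pm(\xi\pm\eta)+a_\perp\pm b_\perp,
\]
and the projection of this vector to $(\xi\pm\eta)^\perp$ is $a_\perp\pm b_\perp$.
Thus both vectors $a_\perp\pm b_\perp$ lie in~$U(\xi)$.
It follows that $a_\perp\in A(\xi)$, and so $\eta\in A(\xi)$.
Since $\eta$ is a generic unit vector in~$\xi^\perp$, the claim is proved.

\medskip\noindent
\emph{Step 2. If $r\geqslant1$, then the submodel is not proper.}

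Let $C\in\cN$ be a nonzero row of order~$k$ with symbol $(s_u,s_p)$, and put $\kappa=\tau-|\xi|^2$.
Taking the symbol~$\sigma_k$ of the equality $C\,dw=0$ in~$\cM$, we obtain $s_u(|\xi|^2,\xi)P(\xi)=0$.
By Step~1, the vector~$s_u$ is proportional to~$\xi$ on the hypersurface $\kappa=0$.
Put
\[
\mu_0=\frac{s_u\cdot\xi-\kappa s_p}{|\xi|^2},\quad
\mu=\frac{s_u-\mu_0\xi}{\kappa}.
\]
The function~$\mu_0$ is a polynomial by Lemma~\ref{lem:Resonance}(ii).
The numerator of~$\mu$ vanishes for $\kappa=0$, and so $\mu$ is polynomial too.
We have
\[
(s_u,s_p)=(\kappa\mu+\mu_0\xi,\ \mu\cdot\xi),
\]
which is a polynomial combination of the symbols of the rows of~$\ell$.
Subtracting the corresponding combination of these rows from~$C$ lowers its order.
By induction on the order, the rows of~$\ell$ generate~$\cN$.

\medskip
From now on, the submodel is wide and $r=0$, and we work in~$\Omega$ rather than in~$\cM$.
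There is a nonzero $G_0\in\cD$ that annihilates all $du^i$ and all $d\omega_{ij}$.
Let $\Omega_0$ be the $\cD$-module generated by the~$du^i$, and let
\[
J=\{G\in\cD\mid G\,dp\in\Omega_0\}.
\]
This left ideal contains~$\Delta$.

\medskip\noindent
\emph{Step 3. $J=\cD\Delta$.}

Otherwise take $G\in J\setminus\cD\Delta$ of minimal order.
Then $\sigma(G)$ is not divisible by~$|\xi|^2$, and so these two polynomials are coprime.
Assign the weights $1$, $W$, $0$ and $W-1$ to $D_i$, $D_t$, $du^i$ and~$dp$, respectively, where $W$ is a large integer.
The associated graded module of~$\Omega$ is generated over $L[\tau,\xi]$ by the classes $[du^i]$ and~$[dp]$.
They satisfy
\[
|\xi|^2[dp]=\sigma(G)[dp]=0,\quad
\tau[du]+\xi[dp]=0,\quad
\sigma(G_0)[du]=0.
\]
Thus the submodule generated by~$[dp]$ and the quotient by it are each annihilated by two coprime polynomials in $n+1$ variables.
Their parts of weight at most~$s$ therefore have dimension $O(s^{n-1})$.
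Derivatives of~$dw$ of order at most~$s$ have weight at most $W(s+1)$.
Hence $h(s)=O(s^{n-1})$, which is a contradiction.

\medskip\noindent
\emph{Step 4. The vorticity is zero or constant.}

By Step~3, the module $\mathcal H=(\Omega_0+\cD\,dp)/\Omega_0$ is isomorphic to $\cD/\cD\Delta$.
Denote the class of~$dp$ in it by~$\chi$.
The map
\[
\Phi\colon\Omega_0\to\mathcal H,\quad \Phi(m)=D_tm\bmod\Omega_0,
\]
is $\cD$-linear, and $\Phi(du)=-\nabla\chi$ by~\eqref{eq:Lin}.
Consequently $\Phi(d\omega)=0$.
The operator~$D_t$ maps $\ker\Phi$ to~$\Omega_0$, and the map $\Psi=\Phi\circ D_t\colon\ker\Phi\to\mathcal H$ is again $\cD$-linear.
Applying~$d$ and then~$\Phi$ to~\eqref{eq:Vorticity}, we get
\[
\Psi(d\omega)=\Lie_{\nabla\chi}\,\omega.
\]

Let $L_{\mathbb C}$ be the field $L\otimes_{\mathbb R}\mathbb C$, and let $\xi\in\mathbb C^n$ satisfy $|\xi|^2=0$.
The formal exponential $e^{\xi\cdot x}$ is harmonic.
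Hence $G\chi\mapsto e^{-\xi\cdot x}Ge^{\xi\cdot x}$ is a well-defined $L$-linear map $\mathcal H\to L_{\mathbb C}$.
We compose it with~$\Psi$ and extend the result from $\ker\Phi$ to an $L$-linear map $\Omega\to L_{\mathbb C}$.
Composing with~$d$ and complexifying gives a derivation~$X_\xi$ of~$L_{\mathbb C}$.
For every space multi-index~$\beta$,
\[
X_\xi(D^\beta\omega)=e^{-\xi\cdot x}D^\beta\Lie_{v_\xi}\omega,\quad v_\xi:=\xi e^{\xi\cdot x}.
\]
The right-hand side is a linear combination of space derivatives of~$\omega$ with coefficients in~$\mathbb C$.
So, if also $|\eta|^2=0$ and $\zeta=\xi+\eta$, then
\[
X_\eta X_\xi(D^\beta\omega)=e^{-\zeta\cdot x}D^\beta\Lie_{v_\xi}\Lie_{v_\eta}\omega.
\]

Write $G_0=\sum g_\beta D^\beta$.
The relation $\sum g_\beta\,d(D^\beta\omega)=0$ implies $\sum g_\beta X_\xi(D^\beta\omega)=0$.
We apply~$X_\eta$ to this equality and antisymmetrize in $\xi$ and~$\eta$.
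The terms in which the~$g_\beta$ are differentiated cancel by property~3 of Definition~\ref{def:Submodel}.
What remains is
\begin{gather}\label{eq:Bracket}
e^{-\zeta\cdot x}G_0\,\Lie_{[v_\xi,v_\eta]}\,\omega=0,\quad\mbox{where}\quad
[v_\xi,v_\eta]=(\xi\cdot\eta)(\eta-\xi)e^{\zeta\cdot x}.
\end{gather}

Take any $\zeta\in\mathbb C^n$ with $|\zeta|^2\ne0$ and $\sigma(G_0)(\zeta)\ne0$,
and any $y\in\zeta^\perp$ with $|y|^2=-|\zeta|^2$.
Such vectors~$y$ span~$\zeta^\perp$.
The vectors $\xi=(\zeta-y)/2$ and $\eta=(\zeta+y)/2$ satisfy $|\xi|^2=|\eta|^2=0$ and $\xi\cdot\eta\ne0$.
We scale them by a common factor and extract the highest power of this factor in~\eqref{eq:Bracket}, which gives
\[
\sum_k\big(\zeta_i\,\omega_{kj}+\zeta_j\,\omega_{ik}\big)y^k=0.
\]
Contracting with a second vector from~$\zeta^\perp$ shows that the form~$\omega$ vanishes on the generic hyperplane~$\zeta^\perp$.
If $n\geqslant3$, this means that $\omega=0$.

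If $n=2$, then $\Lie_v\omega=v\cdot\nabla\omega$ for divergence-free~$v$.
The highest nontrivial power in~\eqref{eq:Bracket} then gives $y\cdot\nabla\omega=0$.
Since the direction of~$y$ is generic, $\nabla\omega=0$, and \eqref{eq:Vorticity} implies $D_t\omega=0$.
\end{proof}

Theorem~\ref{thm:NS} has a consequence for smooth solutions that requires no compatibility or regularity assumption on the constraint.

\begin{corollary}\label{cor:Smooth}
Let $C$ be a polynomial in $t$, $x$ and the $w_\alpha$ that does not belong to the differential ideal generated by the equations~\eqref{eq:NS}.
Then the $s$-jets of the vorticities of all smooth solutions of~\eqref{eq:NS} with $C=0$
lie in a real algebraic set of dimension $O(s^{n-1})$.
\end{corollary}

\begin{proof}
Let $I\subset\mathbb R[t,x]\{w\}$ be the ideal of differential polynomials vanishing on all these solutions.
The Ritt--Raudenbush theorem~\cite{kolc} states that each radical differential ideal of this ring
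is a finite intersection of prime differential ideals.
Write $I=\bigcap\mathfrak p_i$ irredundantly.

If $\sum f_k^2\in\mathfrak p_i$, choose $g\notin\mathfrak p_i$ that lies in all the other components.
Then $\sum(gf_k)^2\in I$, whence $gf_k\in I$ and $f_k\in\mathfrak p_i$.
Thus each~$\mathfrak p_i$ is real.
As a proper differential ideal, it contains no nonzero element of $\mathbb R[t,x]$.
It therefore defines a submodel, which is proper because $C\in\mathfrak p_i$.

By Theorem~\ref{thm:NS}, either $h(s)=O(s^{n-1})$ for this submodel or its vorticity is constant.
The $s$-jets of the vorticity on the zero set of~$\mathfrak p_i$ lie in an algebraic set
of dimension at most $h(s+1)+n+1$ in the first case, and of bounded dimension in the second.
\end{proof}

For example, consider the local smooth periodic flows with initial velocities $(f_{x_2},-f_{x_1},0,\dots,0)$, where $f$ is arbitrary.
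The jet of~$\omega_{12}$ in the space variables at an initial point is then arbitrary.
Hence the only polynomial differential equations satisfied by all these flows are the consequences of~\eqref{eq:NS}.

\section{Conclusion}\label{sec:Conclusion}

We have determined all wide submodels of the Navier--Stokes equations and of the Burgers system,
with no restriction on the order of the constraints.
This was possible because the constraints themselves never have to be written down.
Lemma~\ref{lem:Resonance} involves only their symbols and the quadratic terms of the equations.
For the Burgers system, resonant interaction leaves two families of polarizations.
For the Navier--Stokes equations, a single vortical mode generates all other modes, including the harmonic modes of the pressure.
The harmonic modes, in turn, generate vortical ones unless the vorticity is zero or, for $n=2$, constant.

The results concern analytic or algebraic constraints, and constraints that are merely smooth are not covered.
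Viscosity is essential for Theorem~\ref{thm:NS}.
For the Euler equations with $n\geqslant4$, the condition $\omega\wedge\omega=0$ is preserved by the flow and admits
arbitrary functions of $n$ variables in the initial data, so the statement fails there.
We have not settled the Euler equations with $n=2,3$.

The natural next problem is to classify the submodels of the Navier--Stokes equations that depend on functions of $n-1$ variables.
For $n=3$ they include stationary, planar, axisymmetric and helical flows, and a complete list remains unknown.

\end{document}
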